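\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.17in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\frm}{\mathfrak{m}}
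\newcommand{\vare}{\varepsilon}
\newcommand{\lre}{\longrightarrow}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}

\title[Frobenius-Stable Cohomology of Open Varieties]{Frobenius-Stable Cohomology of Open Varieties and a Question of Hartshorne and Speiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to the finiteness question of Hartshorne and Speiser for the Frobenius-stable part of coherent cohomology. Over every algebraically closed field of characteristic $p>0$, we construct a smooth quasi-projective variety $X$ for which the stable part of $H^1(X,\O_X)$ is infinite-dimensional. The variety has only constant regular functions and finitely many Artin--Schreier covers, so the failure is invisible to $H^1_{\et}(X,\F_p)$. In the other direction, we show that finiteness holds in all degrees on $F$-split schemes. As an application, the finiteness theorem of Hartshorne and Speiser for local cohomology extends to arbitrary supports over $F$-split algebras of finite type, but not over normal ones.
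\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic, the action of Frobenius often singles out a finite-dimensional piece of a very large cohomology group. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $H$ be a $k$-vector space with a $p$-linear endomorphism $F$. The \textit{stable part} and the \textit{fixed part} of $H$ are
$$H_s=\bigcap_{e\geq 0}F^e(H)\qquad\text{and}\qquad H^F=\{\eta\in H \mid F\eta=\eta\}.$$
When $H$ is finite-dimensional, $H_s=H^F\otimes_{\F_p}k$; see \cite[Section 14]{Mum70}. For a proper scheme $X$ over $k$, this leads to the classical formula
\begin{equation}\label{eq:proper}
H^i(X,\O_X)_s\cong H^i_{\et}(X,\F_p)\otimes_{\F_p}k.
\end{equation}

Hartshorne and Speiser discovered that the stable part can be finite-dimensional even when $H$ is not. By \cite[Theorem 1.12]{HS77}, this is so for an Artinian module with a Frobenius action over a local ring $(R,\frm)$ with coefficient field $k$, and in particular for $H^i_\frm(R)$; see also \cite[Proposition 4.9]{Lyu97}. Their theorem is a basic tool in the study of cohomological dimension and of the $D$-module structure of local cohomology \cite{HS77,Lyu97,SZ19,HW26}. The corresponding global question, which we state in our own words, goes back to their work.

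\begin{question}[cf.\ \cite{HS77}]\label{q:HS}
Let $X$ be a scheme of finite type over $k$, and let $\mathcal{F}$ be a coherent sheaf on $X$ with a $p$-linear endomorphism. Is $H^i(X,\mathcal{F})_s$ finite-dimensional for every $i$?
\end{question}

There is a good reason to expect a positive answer. Frobenius multiplies the order of a pole by $p$, so a function on a normal variety that admits $p^e$-th roots for all $e$ is constant. We show that this principle already breaks down in degree one, for the structure sheaf of a smooth variety.

\subsection*{Main Theorem} Recall that a scheme $X$ of characteristic $p$ is \textit{$F$-split} if $\O_X\to F_*\O_X$ has an $\O_X$-linear left inverse.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item (see Theorem \ref{thm:example}) There are a smooth connected quasi-projective variety $X$ over $k$ and linearly independent classes $\xi_e\in H^1(X,\O_X)$, indexed by $e\in\Z$, such that $F\xi_e=\xi_{e+1}$ for all $e$. Moreover, $H^0(X,\O_X)=k$ and $H^1_{\et}(X,\F_p)$ is finite.
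\item (see Theorem \ref{thm:split}) If $X$ is a separated $F$-split scheme of finite type over $k$, then for every $i$ the space $H^i(X,\O_X)_s$ is finite-dimensional and is spanned by fixed classes.
\end{enumerate}
\end{theorem}

Every $\xi_e$ lies in the stable part, so Question \ref{q:HS} has a negative answer in every positive characteristic. The same example shows that \eqref{eq:proper} fails for $i=1$ if properness is weakened to the absence of nonconstant functions. We make no attempt to minimize the dimension of $X$.

The variety in part (1) is fibered in affine spaces over a projective curve $Y$. It is built from a family of bundles on $Y$ which moves in moduli and yet is isomorphic to its own Frobenius pullback.

\begin{theorem}[cf.\ Lemma \ref{lem:stable} and Proposition \ref{prop:periodic}]\label{thm:family}
There are a hyperelliptic curve $Y$ of genus $p$ over $k$, a dense open subset $B\subset\PP^1_{\F_p}$, and a rank two bundle $\cV$ on $Y\times_{\F_p}B$ such that $(F_Y\times\operatorname{id})^*\cV\cong\cV$ and the bundles $\cV_c$, for $c\in B(k)$, are stable and pairwise non-isomorphic.
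\end{theorem}

We rescale the Frobenius structure of $\cV$ in two different ways. Anderson's correspondence between $t$-motives and additive group schemes \cite{And86} turns the results into smooth schemes over $Y$, and $X$ is their fiber product. The bi-additive functions on $X$ are governed by the bundles $\cV_c\otimes\cV_{c'}$, whose cohomology jumps along the diagonal $c=c'$. The two rescalings are chosen so that Frobenius acts invertibly along this diagonal, and this produces the classes $\xi_e$. Part (2) is much easier. It follows from the fact, also due to Anderson \cite{And00}, that iterating a $p^{-1}$-linear map drives every function into a fixed finite-dimensional space.

Besides the proper and Artinian cases above, finiteness of the stable part was known for cohomology with compact support; see \cite[Section 1.4]{Cha10}. We know of no counterexample to Question \ref{q:HS} in the literature. The phenomenon in Theorem \ref{thm:family} is not new. Laszlo \cite{Las01} found a family fixed by the square of Frobenius on a genus two curve in characteristic two, and it was studied further in \cite{Yan11,EL13}. Related families live on the projective moduli spaces of $\mathcal{D}$-elliptic sheaves \cite{LRS93}, and individual periodic bundles on Fermat curves are written down in \cite{BK10}. We give a direct construction for all $p$, because our proof needs to know how the family degenerates.

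\subsection*{Applications}

\subsubsection*{Higher Degrees} Taking products gives counterexamples in every positive degree. From degree two on, the stable part is not even spanned by finitely many two-sided Frobenius orbits.

\begin{corollary}\label{cor:higher}
For each $i\geq 2$, there are a smooth connected quasi-projective variety $Z$ with $H^0(Z,\O_Z)=k$ and linearly independent classes $\xi_{a,b}\in H^i(Z,\O_Z)$, indexed by $(a,b)\in\Z^2$, such that $F\xi_{a,b}=\xi_{a+1,b+1}$.
\end{corollary}

\subsubsection*{Local Cohomology} Frobenius acts on $H^i_I(R)$ for every ideal $I$, and one may ask whether \cite[Theorem 1.12]{HS77} remains true for these modules, which are usually not Artinian.

\begin{corollary}\label{cor:local}
\leavevmode
\begin{enumerate}
\item There are a normal standard graded domain $R$ over $k$ and a homogeneous ideal $I$ such that $H^2_I(R)_s$ is infinite-dimensional. The same holds after localizing or completing $R$ at its homogeneous maximal ideal.
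\item If $R$ is an $F$-split algebra of finite type over $k$, then $H^i_I(R)_s$ is finite-dimensional for all $i$ and all ideals $I$.
\end{enumerate}
\end{corollary}

\section{A Frobenius-Periodic Family of Bundles}

This section is devoted to Theorem \ref{thm:family}. The bundles are modifications of the trivial bundle at four points, and their Frobenius structure is given by an explicit $2\times2$ matrix. At the end we deduce a vanishing statement for their tensor products, Corollary \ref{cor:vanishing}.

\subsection*{The Bundles} The following notation is in force through Section \ref{sec:fixed}.

\begin{notation}\label{not:curve}
Fix distinct elements $a_1,\dots,a_4\in\overline{\F}_p\subseteq k$.
\begin{enumerate}
\item Let $Y$ be the smooth projective curve over $k$ with affine equation
$$z^{p+1}=\frac{(x-a_1)(x-a_2)}{(x-a_3)(x-a_4)}.$$
Let $y_i$ be the unique point of $Y$ with $x=a_i$, and put $D=y_1+y_2$.
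\item For an $\F_p$-scheme $T$, put $Y_T=Y\times_{\F_p}T=Y\times_kT_k$. Let $\pi\colon Y_T\to Y$ be the projection and let $\sigma=F_Y\times\operatorname{id}_T$, where $F_Y$ is the absolute Frobenius. For a bundle $\mathcal{E}$ on $Y_T$ and $c\in T(k)$, we write $\mathcal{E}_c$ for the corresponding bundle on $Y$.
\item Let $P=\PP^1_{\F_p}$, with coordinate $\theta$. Let $\ell_1,\dots,\ell_4\subset\O_P^2$ be the line subbundles generically spanned by
$$v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(1,1),\qquad v_4=(1,\theta).$$
\item On $Y_P$, define
$$\cU=\ker\Big(\O^2_{Y_P}\lre\bigoplus_{i=1}^4(\O^2/\ell_i)|_{y_i\times P}\Big),\qquad \cV=\cU\otimes\pi^*\O_Y(D).$$
\end{enumerate}
\end{notation}

The map $x\colon Y\to\PP^1_k$ is cyclic of degree $p+1$, totally ramified at the $y_i$ and \'etale elsewhere. Hence $Y$ has genus $p\geq2$. Since $\Div(z)=y_1+y_2-y_3-y_4$, the curve is hyperelliptic, with hyperelliptic map $z$. We have
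\begin{equation}\label{eq:linear}
y_1+y_2+y_3+y_4\sim 2D,\qquad 2x^*(\infty)\sim(p+1)D.
\end{equation}
The sheaves $\cU$ and $\cV$ are locally free of rank two, their formation commutes with restriction to $c\in P(k)$, and $\det\cV$ is trivial by \eqref{eq:linear}. In particular $\cV\cong\cV^\vee$.

\begin{lemma}\label{lem:stable}
The bundles $\cV_c$ with $c\in P(k)\setminus\{0,1,\infty\}$ are stable and pairwise non-isomorphic. For $c\in\{0,1,\infty\}$, the bundle $\cV_c$ is an extension of two line bundles of degree zero.
\end{lemma}

\begin{proof}
We work with $\cU_c$, which has slope $-2$. If $c\in\{0,1,\infty\}$, exactly two of the four lines $\ell_i\subset k^2$ coincide. The constant subbundle of $\O_Y^2$ in that direction meets $\cU_c$ in a line subbundle of degree $-2$, which gives the second assertion.

Now suppose the four lines are distinct, and let $L\subset\cU_c$ be a line subbundle. Its saturation in $\O_Y^2$ is $g^*\O(-1)$ for a morphism $g\colon Y\to\PP^1_k$, and
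$$\deg L= -\deg g-\#\{i\mid g(y_i)\neq\ell_i\}.$$
If $g$ is constant, the second term is at most $-3$. The case $\deg g=1$ does not occur. If $\deg g=2$, then $g$ differs from $z$ by an automorphism of $\PP^1_k$. Thus $g(y_1)=g(y_2)$, and the second term is at most $-1$. So $\deg L\leq-3$ in all cases, and $\cU_c$ is stable.

It remains to recover $c$ from $\cU_c$. By Riemann--Roch and Clifford's theorem, a divisor of degree four on $Y$ has at most three independent sections. Hence $1,z,z^{-1}$ is a basis of $H^0(Y,\O_Y(\sum y_i))$. A map $\cU_c\to\O_Y$ therefore has the form $f_0+f_1z+f_{-1}z^{-1}$ with $f_j\in(k^2)^\vee$, and its polar part at $y_i$ vanishes on $\ell_i$. Thus $f_1$ vanishes on $\ell_3$ and $\ell_4$, and $f_{-1}$ vanishes on $\ell_1$ and $\ell_2$. Both are zero, so $\Hom(\cU_c,\O_Y)=(k^2)^\vee$.

Consequently, an isomorphism $\cU_c\cong\cU_{c'}$ is induced by an element of $\operatorname{GL}_2(k)$ that matches the two quadruples of lines. This element preserves $\ell_1,\ell_2,\ell_3$, so it is a scalar and $c=c'$.
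\end{proof}

\subsection*{The Frobenius Structure} Besides $0$, $1$ and $\infty$, we must remove the conjugates of the cross-ratio
$$\lambda=\frac{(a_1-a_4)(a_2-a_3)}{(a_1-a_3)(a_2-a_4)}\in\overline{\F}_p\setminus\{0,1\}.$$
Let $\mu\in\F_p[\theta]$ be the minimal polynomial of $\lambda$, and put
$$S=\{0,1,\infty\}\cup V(\mu),\qquad B=P\setminus S.$$

\begin{proposition}\label{prop:periodic}
Over $Y_B$, there is an isomorphism $\Phi\colon\sigma^*\cV\to\cV$.
\end{proposition}

\begin{proof}
Let $N_i$ be the nilpotent matrix $w\mapsto\det(v_i,w)v_i$, and put
$$(b_1,b_2,b_3,b_4)=(\theta-1,\ \theta-\theta^2,\ -\theta,\ 1).$$
Viewing the $v_i$ as columns, we have $\sum b_iv_iv_i^{T}=0$, and hence $\sum b_iN_i=0$. Consider
$$Q(x)=\sum_{i=1}^4b_iN_i\prod_{j\neq i}(x-a_j),$$
the numerator of the usual Higgs field on $\PP^1$ with nilpotent residues $b_iN_i$. Its cubic term vanishes, and its quadratic term is $x^2\sum a_ib_iN_i$. By the Cauchy--Binet formula,
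\begin{align*}
\kappa:=\det\Big(\sum a_ib_iN_i\Big)&=\sum_{i<j}a_ia_jb_ib_j\det(v_i,v_j)^2\\
&=\theta(\theta-1)\big[(1-\theta)(a_1a_2+a_3a_4)-(a_1a_3+a_2a_4)+\theta(a_1a_4+a_2a_3)\big]\\
&=(a_1-a_3)(a_4-a_2)\,\theta(\theta-1)(\theta-\lambda).
\end{align*}
This is a unit on $B_k$. Each $Q(a_i)$ is singular, so $\det Q=\kappa\prod_i(x-a_i)$. On $Y_B$, therefore, $Q$ is invertible away from the $y_i$ and the poles of $x$, and $x^{-2}Q$ is invertible near the poles of $x$.

We now compute near $y_i\times B$. Let $s$ be a uniformizer of $Y$ at $y_i$, write $v=v_i$, and choose $w\in\F_p^2$ with $\det(v,w)=1$. The entries of $v$ and $w$ lie in $\F_p[\theta]$, so inside $\sigma^*\O^2=\O^2$ we have
$$\cU=\langle v,\ sw\rangle,\qquad \sigma^*\cU=\langle v,\ s^pw\rangle.$$
The function $x-a_i$ has order $p+1$ at $y_i$. Thus $Q$ is a unit multiple of $N_i$ modulo $s^{p+1}$, and we may write
$$Qv=s^{p+1}(rv+u'w),\qquad Qw=uv+s^{p+1}r'w$$
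with $u$ a unit. Since $\det Q$ is a unit multiple of $s^{p+1}$, the function $u'$ is a unit along $y_i\times B$ as well. In the basis $sv,\ s^{p+1}w$ of $s\cdot\sigma^*\cU$, the vectors $Qv$ and $Q(sw)$ are the columns of
$$\begin{pmatrix}s^pr&u\\ u'&sr'\end{pmatrix},$$
which is invertible. So $Q\,\cU=s\cdot\sigma^*\cU$ near $y_i\times B$.

Together with \eqref{eq:linear}, this gives
$$\cU\cong(\sigma^*\cU)\Big(2x^*(\infty)-\sum y_i\Big)\cong(\sigma^*\cU)\big((p-1)D\big).$$
Twisting by $D$, we obtain $\cV\cong(\sigma^*\cU)(pD)=\sigma^*\cV$.
\end{proof}

\subsection*{Tensor Products} In characteristic $p$, a tensor product of semistable bundles need not be semistable. We avoid this difficulty with the theorem of Lange and Stuhler \cite[Satz 1.4]{LS77}: a bundle $\mathcal{E}$ on $Y$ with $F_Y^{m*}\mathcal{E}\cong\mathcal{E}$ for some $m\geq1$ becomes trivial on a finite \'etale cover.

\begin{corollary}\label{cor:vanishing}
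Let $\cW$ be a semistable bundle of degree zero on $Y$, and let $d\geq1$. There are $c_1,\dots,c_d\in B(k)$ with
$$H^0(Y,\cW\otimes\cV_{c_1}\otimes\cdots\otimes\cV_{c_d})=0.$$
\end{corollary}

\begin{proof}
For $c\in B(\F_{p^m})$, the $m$-th iterate of $\Phi$ restricts to an isomorphism $F_Y^{m*}\cV_c\cong\cV_c$. Choose any $c_1,\dots,c_{d-1}\in B(\overline{\F}_p)$, and put $\cW'=\cW\otimes\cV_{c_1}\otimes\cdots\otimes\cV_{c_{d-1}}$. On a finite \'etale cover, $\cW'$ becomes a direct sum of copies of the pullback of $\cW$. Semistability is preserved and detected by finite separable covers, so $\cW'$ is semistable of degree zero.

For $c\in B(k)$, a nonzero section of $\cW'\otimes\cV_c$ is a nonzero map $\cV_c\to\cW'$. It exhibits the stable bundle $\cV_c$ as a Jordan--H\"older factor of $\cW'$. By Lemma \ref{lem:stable}, this happens for only finitely many $c$.
\end{proof}

\section{Infinitely Divisible Classes}

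Here we construct the variety $X$ and the classes $\xi_e$. We first explain how a sheaf with a $p$-linear operator gives rise to a variety, and then apply this to two twists of $(\cV,\Phi)$.

\subsection*{Additive Group Schemes} The construction below is a relative form of the one in \cite{And86}.

\begin{definition}\label{def:admissible}
A \textit{$\tau$-module} is a quasi-coherent sheaf $\cM$ on $Y$ with an additive endomorphism $\tau$ satisfying $\tau(fm)=f^p\tau(m)$. It is \textit{admissible} if:
\begin{enumerate}
\item $\cM$ is locally free, possibly of infinite rank;
\item $\cM$ is generated over $\O_Y[\tau]$ by a coherent subsheaf;
\item for each closed point $y$, the fiber $\cM(y)$ is torsion-free over the twisted polynomial ring $k[\tau]$.
\end{enumerate}
On a tensor product of $\tau$-modules over $\O_Y$, we let $\tau$ act diagonally.
\end{definition}

\begin{lemma}\label{lem:algebra}
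Let $\cM$ be an admissible $\tau$-module, and put $\cA=\Sym(\cM)/(m^p-\tau m\mid m\in\cM)$. Let $\cA_d\subset\cA$ be the image of $\Sym^{\leq d}(\cM)$, and put $\gr_d\cA=\cA_d/\cA_{d-1}$.
\begin{enumerate}
\item The scheme $\Spec_Y\cA$ is a smooth connected quasi-projective variety.
\item The Frobenius of $\cA$ preserves each $\cA_d$. For $d\geq1$, there is an exact sequence of $\tau$-modules
$$0\lre\gr_d\cA\stackrel{\iota}{\lre}\cM^{\otimes d}\lre\cQ_d\lre0,\qquad \iota(m_1\cdots m_d)=\sum_{g\in\mathfrak{S}_d}m_{g(1)}\otimes\cdots\otimes m_{g(d)},$$
where $\tau$ acts on $\gr_d\cA$ by Frobenius.
\item The sheaf $\cQ_d$ has no nonzero global section fixed by $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(m_j)$ be a local basis of $\cM$. The map $m\mapsto m^p-\tau m$ is additive and $p$-linear, so the elements $m_j^p-\tau m_j$ generate the defining ideal of $\cA$. Their leading terms $m_j^p$ are monic and pairwise coprime. Hence the monomials in the $m_j$ with all exponents less than $p$ form a basis of $\cA$, and $\gr\cA=\Sym(\cM)/(m^p\mid m\in\cM)$. In particular, $\cA$ is flat over $\O_Y$.

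A coherent subsheaf generating $\cM$ over $\O_Y[\tau]$ generates $\cA$ as an algebra, so $\cA$ is of finite type. For a closed point $y$, the module $\cM(y)$ is finitely generated and torsion-free over $k[\tau]$. It is therefore free, since $k[\tau]$ is a left and right principal ideal domain. So $\cA(y)$ is a polynomial ring. Thus $\Spec_Y\cA\to Y$ is flat, affine and of finite type, and its closed fibers are affine spaces. This proves (1).

The identity $(m_1\cdots m_d)^p=\tau(m_1)\cdots\tau(m_d)$ shows that Frobenius preserves $\cA_d$. The symmetrization of a product with $p$ equal factors is divisible by $p!$, so $\iota$ is well defined, and the same identity shows that it commutes with $\tau$. It sends the basis monomial $\prod m_j^{n_j}$ to the unit $\prod n_j!$ times the sum of the corresponding $\mathfrak{S}_d$-orbit of basis tensors. Hence $\iota$ is injective and $\cQ_d$ is locally free. This proves (2).

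For (3), it is now enough to show that $\tau$ fixes no nonzero vector of any closed fiber $\cQ_d(y)$. Grade the free $k[\tau]$-module $\cM(y)$ so that a basis has degree zero and $\tau$ has degree one. The image of $\iota$ in $\cM(y)^{\otimes d}$ is a graded subspace. So $\cQ_d(y)$ is graded, and $\tau$ raises degrees on it by $d>0$. A nonzero vector and its image thus have different lowest terms.
\end{proof}

\subsection*{Two Twists} We now rescale $\Phi$ so that it vanishes at one point of $S$ and has poles at all the others.

\begin{notation}\label{not:twists}
Put $o_1=0$ and $o_2=\infty$. For $i=1,2$, let
$$S_i=S\setminus\{o_i\},\qquad B_i=P\setminus S_i=\Spec A_i,$$
so that $B_1\cap B_2=B$. With $h=(\theta-1)\mu$, define
$$\alpha_1=\theta^{1+\deg h}/h,\qquad \alpha_2=1/(\theta h).$$
The function $\alpha_i\in A_i$ vanishes only at $o_i$, and it has a pole at every point of $S_i$. Fix $n$ so large that the maps $\Phi_i=\alpha_i^n\Phi$ satisfy
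\begin{align}
\Phi_i(\sigma^*\cV)&\subseteq\alpha_i\cV &&\text{over } B_i,\label{eq:zero}\\
\Phi_i^{-1}(\cV)&\subseteq\alpha_i^{-1}\sigma^*\cV &&\text{over } P\setminus\{o_i\}.\label{eq:pole}
\end{align}
Let $\cM_i=\pi_*(\cV|_{Y_{B_i}})$, with $\tau(m)=\Phi_i(\sigma^*m)$. This is a $\tau$-module, and $\tau$ commutes with the action of $A_i$.
\end{notation}

\begin{proposition}\label{prop:admissible}
The $\tau$-modules $\cM_1$ and $\cM_2$ are admissible.
\end{proposition}

\begin{proof}
Since $A_i$ is a principal ideal domain, each $\ell_j$ is spanned over $B_i$ by a member of a basis of $A_i^2$. Hence $\cV$ is free over $U\times_{\F_p}B_i$ for all sufficiently small open sets $U\subset Y$. Then $\cM_i|_U\cong\O_U\otimes_{\F_p}A_i^2$, which gives condition (1) of Definition \ref{def:admissible}.

For condition (2), write $\cM_i$ as the union of the coherent sheaves $\cM^{(j)}=\pi_*\cV(jS_i)$, with the pushforward taken from $Y_P$. Let $\cV'=\Phi_i(\sigma^*\cV)$, a coherent sheaf of rational sections of $\cV$ on $Y_P$. By \eqref{eq:pole}, it contains $\cV(S_i)$ near $Y_{S_i}$. So the map
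$$\big(\cV'\cap\cV(S_i)\big)\oplus\cV\lre\cV(S_i)$$
is surjective. By Serre vanishing, it stays surjective after twisting by $jS_i$ and applying $\pi_*$, for all $j$ at least some $j_0$. Flat base change along $F_Y$ gives $\pi_*\cV'(jS_i)=\O_Y\cdot\tau(\cM^{(j)})$. Therefore
$$\cM^{(j+1)}\subseteq\O_Y\cdot\tau(\cM^{(j)})+\cM^{(j)}\qquad\text{for } j\geq j_0,$$
and $\cM^{(j_0)}$ generates $\cM_i$ over $\O_Y[\tau]$.

For condition (3), view a nonzero $m\in\cM_i(y)$ as a rational section of $\cV$ on $y\times P=\PP^1_k$. The point $\theta=1$ is $\F_p$-rational, so $\sigma^*m$ and $m$ have the same order there. This point belongs to $S_i$, so \eqref{eq:pole} gives $\ord_1(\tau m)<\ord_1(m)$. The elements $m,\tau m,\tau^2m,\dots$ thus have distinct orders, and they are linearly independent over $k$.
\end{proof}

\begin{notation}\label{not:X}
Let $\cM=\cM_1\oplus\cM_2$, let $\cA$ be the algebra of Lemma \ref{lem:algebra}, and put
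$$X=\Spec_Y\cA.$$
The $\tau$-module $\cM^{\otimes d}$ is the direct sum of the modules $\cM_\bi=\cM_{i_1}\otimes\cdots\otimes\cM_{i_d}$, for $\bi\in\{1,2\}^d$. To describe these, let $\theta_1,\dots,\theta_d$ be the coordinates of $P^d$, and let $\cN$ be the tensor product of the $d$ pullbacks of $\cV$ to $Y_{P^d}$. Put
$$B_\bi=B_{i_1}\times\cdots\times B_{i_d},\qquad R_\bi=k\otimes_{\F_p}A_{i_1}\otimes_{\F_p}\cdots\otimes_{\F_p}A_{i_d}.$$
Then $\cM_\bi=\pi_*(\cN|_{Y_{B_\bi}})$. The ring $R_\bi$ is a localization of a polynomial ring, hence factorial. Since $Y$ is projective,
$$E_\bi:=H^1(Y,\cM_\bi)=H^1(Y_{B_\bi},\cN)$$
is a finitely generated $R_\bi$-module.
\end{notation}

\begin{lemma}\label{lem:nofunctions}
For all $d\geq1$ we have $H^0(Y,\cM^{\otimes d})=0$. Consequently $H^0(X,\O_X)=k$, and $H^1(X,\O_X)$ is the increasing union of the subspaces $H^1(Y,\cA_d)$.
\end{lemma}

\begin{proof}
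By Corollary \ref{cor:vanishing} with $\cW=\O_Y$ and semicontinuity, $H^0(Y,\cN_c)=0$ for general $c\in P^d(k)$. A section of $\cN$ over $Y_{B_\bi}$ therefore vanishes on a dense open set, so it is zero. By Lemma \ref{lem:algebra}(2), we get $H^0(Y,\gr_d\cA)=0$ for $d\geq1$. Hence $H^0(Y,\cA_d)=k$, and each map $H^1(Y,\cA_{d-1})\to H^1(Y,\cA_d)$ is injective. To conclude, note that $X\to Y$ is affine and that cohomology on $Y$ commutes with direct limits.
\end{proof}

For any nonzero $\rho\in R_\bi$, multiplication by $\rho$ gives a short exact sequence of sheaves. By the vanishing in Lemma \ref{lem:nofunctions}, its boundary map is an isomorphism
\begin{equation}\label{eq:torsion}
H^0\big(Y\times_kV(\rho),\cN\big)\stackrel{\sim}{\lre}E_\bi[\rho]:=\{\eta\in E_\bi\mid\rho\eta=0\}.
\end{equation}

\subsection*{The Diagonal} We apply \eqref{eq:torsion} with $\bi=(1,2)$ to the element
$$\delta=\theta_1\theta_2^{-1}-1\in A_1\otimes_{\F_p}A_2.$$
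Its zero scheme in $B_1\times B_2$ is the diagonal copy of $B$. The essential point is that this closed subscheme misses the divisors $\theta_1=o_1$ and $\theta_2=o_2$, along which $\tau$ vanishes.

\begin{proposition}\label{prop:diagonal}
The operator $\tau$ acts bijectively on $E_{(1,2)}[\delta]$, and this space is nonzero. For each nonzero $\eta$ in it, the elements $\tau^e\eta$ with $e\in\Z$ are linearly independent over $k$.
\end{proposition}

\begin{proof}
Since $\delta$ has coefficients in $\F_p$, it commutes with $\tau$. So \eqref{eq:torsion} identifies $E_{(1,2)}[\delta]$ with $H^0(Y_B,\cV\otimes\cV)$, on which $\tau$ acts through $\Phi_1\otimes\Phi_2$.

Embed $\det\cV$ in $\cV\otimes\cV$ as a subbundle by $v\wedge w\mapsto v\otimes w-w\otimes v$, and let $\vare$ be a generator of $\det\cV$ on $Y_P$. For $c\in B(k)$, stability gives $H^0(Y,\cV_c\otimes\cV_c)=k\vare$. So every section of $\cV\otimes\cV$ over $Y_B$ lies in $\det\cV$, and
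$$H^0(Y_B,\cV\otimes\cV)=k[B]\,\vare,\qquad\text{where } k[B]=H^0(B_k,\O).$$
Over $B$, both $\Phi_1$ and $\Phi_2$ are unit multiples of the isomorphism $\Phi$. It follows that
$$\tau(f\vare)=f^\sigma u\,\vare$$
for a unit $u\in k[B]$, where $f^\sigma$ is obtained by raising the coefficients of $f$ to the $p$-th power. As $k$ is perfect, $\tau$ is bijective. By \eqref{eq:pole}, the function $u$ has a pole at $\theta=1$. For $f\neq0$, the orders $\ord_1\tau^e(f\vare)=\ord_1f+e\ord_1u$ are therefore distinct, which gives the linear independence.
\end{proof}

\begin{corollary}\label{cor:classes}
There are linearly independent classes $\xi_e\in H^1(X,\O_X)$, for $e\in\Z$, with $F\xi_e=\xi_{e+1}$.
\end{corollary}

\begin{proof}
The multiplication map $\cM_1\otimes\cM_2\to\cA_2$ carries $\tau$ to Frobenius. It has the left inverse
$$\cA_2\lre\gr_2\cA\stackrel{\iota}{\lre}\cM^{\otimes2}\lre\cM_1\otimes\cM_2.$$
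So $E_{(1,2)}$ injects into $H^1(Y,\cA_2)$, and hence into $H^1(X,\O_X)$ by Lemma \ref{lem:nofunctions}. Take $\xi_e$ to be the image of $\tau^e\eta$, for any nonzero $\eta\in E_{(1,2)}[\delta]$.
\end{proof}

\section{Fixed Classes and \'Etale Cohomology}\label{sec:fixed}

Corollary \ref{cor:classes} already answers Question \ref{q:HS}. To finish the proof of Theorem \ref{thm:main}(1), we show that every fixed class on $X$ comes from $Y$. The idea is that a fixed element of $E_\bi$ must be torsion, with support away from the zeros of $\tau$, and that the diagonal is the only possible support.

\subsection*{Jumping Hypersurfaces} For $\bi\in\{1,2\}^d$, put $\alpha_\bi=\prod_j\alpha_{i_j}(\theta_j)\in R_\bi$. Its zero set is the union of the divisors $\theta_j=o_{i_j}$.

\begin{lemma}\label{lem:jump}
Let $d\geq1$, and let $\Sigma\subset\Spec R_\bi$ be an integral hypersurface disjoint from $V(\alpha_\bi)$. If $H^0(Y\times_k\Sigma,\cN)\neq0$, then $\bi$ is $(1,2)$ or $(2,1)$, and $\Sigma$ is the diagonal.
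\end{lemma}

\begin{proof}
Let $\overline\Sigma$ be the closure of $\Sigma$ in $(\PP^1_k)^d$. A nonzero section restricts nontrivially to the general fiber over $\Sigma$. By semicontinuity,
\begin{equation}\label{eq:jump}
H^0(Y,\cV_{c_1}\otimes\cdots\otimes\cV_{c_d})\neq0\qquad\text{for all } c\in\overline\Sigma(k).
\end{equation}
If $d=1$, then $\Sigma$ is a point of $B(k)$, and \eqref{eq:jump} contradicts stability. So $d\geq2$, and $\overline\Sigma$ maps onto one of the factors. After renumbering, we may assume it is the first. Write $o=o_{i_1}$.

The intersection $\overline\Sigma\cap\{\theta_1=o\}$ is nonempty of pure dimension $d-2$. By hypothesis, it does not meet $\Spec R_\bi$. Each of its components therefore lies in, and hence equals, a set of the form $\{\theta_1=o,\ \theta_j=s\}$ with $j\geq2$ and $s\in S_{i_j}(k)$. The bundle $\cW=\cV_o\otimes\cV_s$ is semistable of degree zero, because $\cV_s$ is semistable and $\cV_o$ is an extension of line bundles of degree zero. If $d\geq3$, then \eqref{eq:jump} holds for all values of the remaining $d-2$ coordinates, contrary to Corollary \ref{cor:vanishing}. Thus $d=2$.

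Let $(c_1,c_2)\in\overline\Sigma(k)$ with $c_1\in B(k)$. By \eqref{eq:jump}, there is a nonzero map from the stable bundle $\cV_{c_1}$ to the semistable bundle $\cV_{c_2}$. They have the same rank and degree, so the map is an isomorphism, and $c_1=c_2$ by Lemma \ref{lem:stable}. Hence $\overline\Sigma$ is the diagonal. Finally, the point $(o,o)$ does not lie in $\Spec R_\bi$, which forces $i_2\neq i_1$.
\end{proof}

\begin{proposition}\label{prop:nofixed}
For $d\geq1$, no nonzero element of $H^1(Y,\cM^{\otimes d})$ is fixed by $\tau$.
\end{proposition}

\begin{proof}
It suffices to treat a fixed element $\eta\in E_\bi$. By \eqref{eq:zero}, we have $\tau=\alpha_\bi\tau'$ on $\cM_\bi$, where $\tau'$ is an additive endomorphism commuting with $\alpha_\bi$. Hence $\eta=\tau^e\eta\in\alpha_\bi^eE_\bi$ for every $e\geq0$. By Krull's intersection theorem, $\eta$ is killed by an element $r\in1+\alpha_\bi R_\bi$. Note that $r\neq0$, since $\alpha_\bi$ is not a unit.

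If $\rho$ is a prime factor of $r$, then $V(\rho)$ is disjoint from $V(\alpha_\bi)$. By \eqref{eq:torsion} and Lemma \ref{lem:jump}, multiplication by $\rho$ is injective on $E_\bi$ unless $\bi$ is $(1,2)$ or $(2,1)$ and $V(\rho)$ is the diagonal.

Suppose $\eta\neq0$. After possibly swapping the two factors, it follows that $\bi=(1,2)$ and that a power of $\delta$ kills $\eta$. The last nonzero term of the sequence $\eta,\delta\eta,\delta^2\eta,\dots$ is then a fixed element of $E_{(1,2)}[\delta]$. This contradicts Proposition \ref{prop:diagonal}.
\end{proof}

\subsection*{The Counterexample} We can now collect the properties of $X$.

\begin{theorem}\label{thm:example}
The scheme $X$ of Notation \ref{not:X} is a smooth connected quasi-projective variety with
$$H^0(X,\O_X)=k,\qquad H^1_{\et}(X,\F_p)\cong H^1_{\et}(Y,\F_p).$$
There are linearly independent classes $\xi_e\in H^1(X,\O_X)$, for $e\in\Z$, with $F\xi_e=\xi_{e+1}$. In particular, $H^1(X,\O_X)_s$ is infinite-dimensional.
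\end{theorem}

\begin{proof}
By Lemma \ref{lem:algebra}, Proposition \ref{prop:admissible}, Lemma \ref{lem:nofunctions} and Corollary \ref{cor:classes}, only the assertion on \'etale cohomology remains. For $d\geq1$, there is an exact sequence
$$0\lre H^0(Y,\cQ_d)\lre H^1(Y,\gr_d\cA)\lre H^1(Y,\cM^{\otimes d})$$
compatible with $\tau$. The outer terms have no nonzero fixed elements, by Lemma \ref{lem:algebra}(3) and Proposition \ref{prop:nofixed}. So the middle term has none. A fixed class in $H^1(Y,\cA_d)$ therefore lies in $H^1(Y,\cA_{d-1})$, and by induction
$$H^1(X,\O_X)^F=H^1(Y,\O_Y)^F.$$
Both $X$ and $Y$ have only constant regular functions, and $F-1$ is surjective on $k$. The Artin--Schreier sequence thus identifies these two groups with $H^1_{\et}(X,\F_p)$ and $H^1_{\et}(Y,\F_p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
Let $C$ be an ordinary elliptic curve, and let $\omega\in H^1(C,\O_C)$ be a nonzero fixed class. Take $Z=X\times X\times C^{i-2}$. The K\"unneth isomorphism for coherent cohomology is compatible with Frobenius. It shows that $H^0(Z,\O_Z)=k$ and that the classes $\xi_{a,b}=\xi_a\otimes\xi_b\otimes\omega^{\otimes(i-2)}$ have the stated properties.
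\end{proof}

\section{$F$-Split Schemes and Local Cohomology}

In this last section we prove Theorem \ref{thm:main}(2) and Corollary \ref{cor:local}. A splitting computes the Frobenius roots of a stable class, and the next lemma bounds their poles. It is a special case of \cite[Proposition 3]{And00}, and we include the short proof.

\begin{lemma}\label{lem:nucleus}
Let $A$ be a $k$-algebra of finite type, and let $\varphi\colon A\to A$ be an additive map with $\varphi(a^pb)=a\varphi(b)$. There is a finite-dimensional subspace $V\subseteq A$ such that each $a\in A$ satisfies $\varphi^e(a)\in V$ for all $e\gg0$.
\end{lemma}

\begin{proof}
Choose generators $t_1,\dots,t_r$ of $A$, and let $A_{\leq m}$ be the span of the monomials of degree at most $m$. Choose an integer $c$ with $\varphi(t^\beta)\in A_{\leq c}$ for all $\beta\in\{0,\dots,p-1\}^r$. Since $k$ is perfect and $\varphi(t^{p\gamma+\beta})=t^\gamma\varphi(t^\beta)$, we have $\varphi(A_{\leq m})\subseteq A_{\leq m/p+c}$. So $\varphi$ preserves $V=A_{\leq2c}$ and lowers the degree of every element outside $V$.
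\end{proof}

\begin{lemma}\label{lem:complex}
Let $C^\bullet$ be a complex of $k$-vector spaces whose terms are $k$-algebras of finite type. Suppose each term has a Frobenius splitting $\varphi$, and that the differentials commute with both $F$ and $\varphi$. Then $H^i(C^\bullet)_s$ is finite-dimensional and is spanned by fixed classes.
\end{lemma}

\begin{proof}
Let $V\subseteq C^i$ be as in Lemma \ref{lem:nucleus}, and let $W\subseteq H^i(C^\bullet)$ be the finite-dimensional space of classes represented by cocycles in $V$. Let $\eta_1,\dots,\eta_m$ be linearly independent stable classes. Choose $e$ so large that $\varphi^e\eta_j\in W$ for all $j$, and write $\eta_j=F^e\zeta_j$. Since $\varphi F$ is the identity, $\zeta_j=\varphi^e\eta_j\in W$. The $\zeta_j$ are linearly independent, because $F^e$ would carry a relation among them to a relation among the $\eta_j$. Hence $m\leq\dim W$.

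Frobenius is thus an injective $p$-linear endomorphism of the finite-dimensional space $H^i(C^\bullet)_s$. It is therefore bijective, and the space is spanned by fixed vectors \cite[Section 14]{Mum70}.
\end{proof}

\begin{theorem}\label{thm:split}
If $Z$ is a separated $F$-split scheme of finite type over $k$, then each $H^i(Z,\O_Z)_s$ is finite-dimensional and is spanned by fixed classes.
\end{theorem}

\begin{proof}
Frobenius and its splitting are additive endomorphisms of the sheaf $\O_Z$. They therefore act on the \v{C}ech complex of a finite affine cover, and Lemma \ref{lem:complex} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
For (2), a splitting of $R$ extends compatibly to all of its localizations. So Lemma \ref{lem:complex} applies to the \v{C}ech complex of $R$ on a set of generators of $I$.

For (1), let $X$ be as in Theorem \ref{thm:example}, and embed it as an open subset of a normal projective variety $\overline X$. Write $\overline X=\Proj R$, where $R$ is the section ring of a sufficiently ample line bundle. This is a normal standard graded domain. Let $\frm$ be its homogeneous maximal ideal, and let $I\subseteq\frm$ be the homogeneous ideal of $\overline X\setminus X$. Comparing \v{C}ech complexes gives a Frobenius-equivariant isomorphism
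$$H^1(X,\O_X)\cong H^2_I(R)_0,$$
so $H^2_I(R)_s$ is infinite-dimensional. A graded module injects into its localization at $\frm$, and $R_\frm\to\widehat{R_\frm}$ is faithfully flat. The classes $\xi_e$ therefore remain linearly independent in $H^2_I(R_\frm)$ and in $H^2_I(\widehat{R_\frm})$, where they are still stable.
\end{proof}

\end{document}
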